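\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\calC}{\mathcal C}

\title{Finitary factor of iid's for spanning forests beyond amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Wired Uniform Spanning Forest is a finitary factor of iid on every recurrent random rooted graph, on every quasi-transitive graph with property A, and on every Cayley graph of a group with a nonabelian free subgroup. In the last case one random bit per vertex suffices. The method is to reveal the forest in sparse rounds, each of which samples a determinantal measure with a spectral gap. In the other direction, the Free Uniform Spanning Forest, recently shown to be a factor of iid on all graphs, fails to be a finitary factor on some Cayley graphs.
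\end{abstract}

\section{Introduction}

A random subgraph is a factor of iid (fiid) if it can be computed from independent vertex labels by a rule that is the same everywhere. The factor is finitary if the computation terminates at every edge: after reading some finite neighborhood, the rule knows the answer with certainty. It is finite valued if each label consists of a bounded number of random bits. We study these properties for the Wired and the Free Uniform Spanning Forest (WUSF and FUSF, or USF when they agree).

On transient graphs the WUSF is an fiid by cycle popping \cite{BLPS,ARS}. That construction follows random walks to infinity, and does not by itself give a finitary coding. Lyons and Thom \cite{LT} obtained an fiid on amenable Cayley graphs. Tim\'ar \cite{T} did so on all invariantly amenable unimodular random graphs, including the recurrent ones, and he showed that the factor can be taken finitary there. Finite valued codings are deduced in \cite{T} from \cite{MSp}. Recently it was proved in \cite{OAI} that the FUSF is an fiid on every graph, and that so is every invariant determinantal process on a countable group. No finitary coding is claimed there. To our knowledge, the finitary theorem of \cite{T} has remained the most general one. We remove unimodularity from its recurrent case, and we extend it to a large class of nonamenable graphs.

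\begin{theorem}\label{recurrent}
The USF of an almost surely recurrent random rooted graph, unimodular or not, is a finitary fiid.
\end{theorem}

\begin{theorem}\label{wired}
(1) The WUSF of every quasi-transitive graph with property A is a finitary fiid. The same is true for every random rooted graph on which a degree bound, nonamenability and property A hold uniformly.\\
(2) Let $\Gamma$ be a finitely generated group that has a finitely generated nonamenable subgroup with property A. Then the WUSF of every Cayley graph of $\Gamma$ is a finite valued finitary fiid. If $\Gamma$ contains the free group $F_2$, one bit per vertex suffices.
\end{theorem}

Property A is recalled in Section \ref{sec.def}. It holds for planar graphs of bounded degree and for Cayley graphs of amenable and hyperbolic groups, and for groups it is equivalent to exactness (see \cite{El}). Together with the amenable case, (2) gives a finitary coding for every infinite finitely generated linear group, by the Tits alternative. The theorem applies to the FUSF whenever the two forests agree, for example for $SL_3(\Z)$ and $F_2\times F_2$. It also yields the FUSF of hyperbolic tilings, where they differ (Corollary \ref{tiling}).

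In view of \cite{T,OAI}, one would like to say that both forests are always finitary. This is false.

\begin{theorem}\label{negative}
(1) There is a Cayley graph whose FUSF is not a finitary fiid, although its WUSF is a finite valued finitary fiid.\\
(2) There is a $6$-regular unimodular random graph with Cheeger constant at least $1/2$ whose WUSF is not a finitary fiid.
\end{theorem}

So the theorem of \cite{OAI} cannot be made finitary, and property A cannot be dropped from the second sentence of Theorem \ref{wired}(1). We do not settle whether the WUSF is finitary on \emph{every} Cayley graph. A counterexample would have to come from a non-exact group with no nonamenable exact subgroup.

Our basic tool also gives a result on determinantal measures.

\begin{theorem}\label{dpp}
Let $\Gamma$ be a finitely generated group, and let $K$ be a self-adjoint operator on $\ell^2(\Gamma)$ that commutes with left translations and has spectrum in $(0,1)$. Then the determinantal measure with kernel $K$ is a finitary fiid, finite valued if $\Gamma$ is nonamenable. With spectrum in $[0,1]$ this can fail, even for $\Gamma=\Z$.
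\end{theorem}

The bound \eqref{lip} below, and its use in a Picard iteration, are taken from \cite{OAI}, which builds on stochastic localization \cite{Eld,NSZ}. We replace the Brownian dynamics of that paper by a deterministic flow of the kind used in \cite{AV,LGL}, with noise chosen so that all external fields stay bounded. This makes the sampler continuous. Independent thinning was used to obtain finitary codings in \cite{RS}, and the sparse random walk graphs of Section \ref{sec.nonamen} are close in spirit to \cite{Bo}.

Section \ref{sec.def} fixes the terminology, and Section \ref{sec.dpp} constructs the sampler. In Section \ref{sec.main} we define ``drains'' and prove a general criterion for the WUSF to be finitary. Drains are built in Section \ref{sec.nonamen}, and the counterexamples are in Section \ref{sec.neg}.

\section{Definitions}\label{sec.def}

Graphs $G=(V,E)$ are simple and locally finite, and they are infinite and connected unless we say otherwise. The edge boundary of $W\subset V$ is $\partial W$, and the Cheeger constant is $\inf|\partial W|/|W|$ over finite nonempty $W$. A \emph{random rooted graph} $(G,o)$ may have any distribution, so a fixed graph is a special case. For unimodularity see \cite{AL}.

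Give the vertices iid uniform labels in $[0,1]$, viewed also as sequences of bits. A \emph{coding} is a measurable map that assigns a set of edges (or vertices) to a labelled graph, ignores the root, and commutes with isomorphisms. A random subgraph is an \emph{fiid} if, given $G$, it has the law of the output of a coding. It is a \emph{finitary fiid} if the coding has the following property on some set $\Omega$ of labelled graphs of probability one. For each member of $\Omega$ and each of its edges $e$ there is an $r$ such that, within $\Omega$, the labelled ball of radius $r$ around $e$ determines the status of $e$. As in \cite{T}, the graph too is read only in this ball.

If the first $r$ bits of the labels in the ball suffice, we speak of a \emph{continuous fiid}. Equivalently, the output converges pointwise along every locally convergent sequence in $\Omega$ with limit in $\Omega$. All our codings will be continuous. A finitary fiid is \emph{finite valued} if it uses $k$ fair bits per vertex for some fixed $k$. In statements about Cayley graphs, whose edges are $\{x,xs\}$, a coding need only commute with left translations. This makes Theorem \ref{negative}(1) stronger as regards the FUSF.

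We freely split a label into countably many independent ones. We also use iid labels on edges, obtained in the standard way: each vertex ranks its neighbors by one label, offers a fresh label to each in this order, and the two offers for an edge are added bitwise. This is continuous off a null set. The same works for pairs of vertices within a fixed distance.

\begin{lemma}\label{bits}
On a Cayley graph of a nonamenable group $\Gamma$, every continuous fiid is a finite valued finitary fiid. If $F_2\le\Gamma$, one bit per vertex suffices.
\end{lemma}

\begin{proof}
By Bartholdi's construction \cite{Ba} (see also Kielak's appendix there), for some $l>k$ there is an injective module homomorphism $(\F_2\Gamma)^l\to(\F_2\Gamma)^k$. Its dual is a continuous equivariant surjective homomorphism $(\F_2^k)^\Gamma\to(\F_2^l)^\Gamma$, so it takes Haar measure to Haar measure. Store $l-k$ of the output bits at each vertex, apply the map to the other $k$, and repeat. This produces iid infinite bit sequences, each bit being a function of finitely many input bits. Compose with the given coding. If $a,b$ generate a free subgroup, take $k=1$, $l=2$ and the Ornstein--Weiss map \cite{OW} $\xi\mapsto(\xi_x+\xi_{xa},\xi_x+\xi_{xb})_{x\in\Gamma}$.
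\end{proof}

A graph of bounded degree has \emph{property A} if there is a function $M$ such that, for all $\eta>0$, every finite subgraph on $m$ vertices can be cut into components of at most $M(\eta)$ vertices by deleting at most $\eta m$ edges. This is equivalent to Yu's original definition \cite{El}. Let $\calC(d,\kappa,M)$ be the class of graphs, not necessarily connected, with degrees at most $d$, Cheeger constant at least $\kappa>0$, and property A with the function $M$. ``Uniformly'' in Theorem \ref{wired} means that $G$ lies almost surely in one such class.

A \emph{kernel} on a countable set $E$ is a self-adjoint operator $0\le K\le I$ on $\ell^2(E)$. Its \emph{determinantal measure} $\mu^K$ is the law of the random set $X$ with $\Prob(F\subset X)=\det K_F$ for all finite $F$, where $K_F$ is the principal submatrix \cite{L03}. The complement of $X$ has kernel $I-K$. We write $\mu^H$ when $K$ is the orthogonal projection onto $H$, and we identify bounded functions on $E$ with multiplication operators.

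Orient the edges of $G$ arbitrarily. Let $\nabla$ be the gradient and $\nabla^*$ the divergence. Let $\bigstar\subset\ell^2(E)$ be the closure of the gradients of finitely supported functions, so that $\bigstar^\perp$ consists of the divergence-free elements. We use the following known facts.
\begin{itemize}
\item The WUSF has law $\mu^\bigstar$, and all its trees are infinite. It agrees with the FUSF if and only if the flows around finite cycles span a dense subspace of $\bigstar^\perp$. On a recurrent graph the two agree and are connected \cite{BLPS}.
\item The trees of the WUSF are recurrent \cite{Mo}, so Bernoulli percolation on them with any $p<1$ has only finite clusters \cite{L90}.
\item If degrees are at most $d$ and the Cheeger constant is at least $\kappa$, then $\Delta=\nabla^*\nabla$ has spectrum in $[\kappa^2/(2d),2d]$ (Cheeger's inequality, see \cite{LP}).
\end{itemize}

\section{Determinantal measures with a gap as finitary fiid's}\label{sec.dpp}

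From now on operators converge in the strong topology, and functions and sets converge pointwise. On norm-bounded sets of operators, sums, products and square roots of positive operators are continuous. So is inversion of operators that are at least $cI$ for a fixed $c>0$. Also, $K_i\to K$ implies that $\mu^{K_i}\to\mu^K$ weakly.

For a kernel $K$ and $h\in\ell^\infty(E)$ put $w=e^{h/2}$ and
\[
N=I-K+K^{1/2}w^2K^{1/2},\qquad K^h=wK^{1/2}N^{-1}K^{1/2}w .
\]
Since $N\ge e^{-\|h\|_\infty}I$, the operator $K^h$ is continuous in $(K,h)$ as long as $\|h\|_\infty$ stays bounded. It is a kernel because $N\ge(wK^{1/2})^*(wK^{1/2})$. If $K$ projects onto $H$, then $K^h$ projects onto $wH$.

If $h$ has finite support, then $\mu^{K^h}$ is $\mu^K$ reweighted by $\exp\sum_{e\in X}h_e$. Indeed, for finitely supported $s$ we have $\E\prod_{e\in X}(1+s_e)=\det(I+K^{1/2}sK^{1/2})$, so the reweighted measure has generating function
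\[
\det(N+K^{1/2}wswK^{1/2})/\det N=\det(I+sK^h).
\]
Consequently the derivative of $p=K^h(e,e)$ in $h_f$ is the covariance of the events $e\in X$ and $f\in X$. It equals $p(1-p)$ for $f=e$ and $-|K^h(e,f)|^2$ otherwise. As $(K^h)^2\le K^h$, these derivatives have absolute sum at most $2p(1-p)\le1/2$. By continuity, for all bounded $h,h'$,
\begin{equation}\label{lip}
|K^h(e,e)-K^{h'}(e,e)|\le\tfrac12\|h-h'\|_\infty .
\end{equation}

\begin{lemma}\label{sampler}
Let $0<\delta<1/2$, and let $Z=(Z_e)_{e\in E}$ be iid with density $\varphi(z)=1/(\pi\cosh z)$. There is a measurable map $(K,z)\mapsto\Psi_\delta(K,z)\subset E$, defined for $\delta I\le K\le(1-\delta)I$ and $z\in\R^E$, such that
\begin{enumerate}
\item $\Psi_\delta(K,Z)$ has law $\mu^K$;
\item for each $K$, almost surely $\Psi_\delta$ is continuous at $(K,Z)$;
\item $\Psi_\delta$ commutes with bijections of $E$, and is unchanged if $K$ is conjugated by a diagonal matrix of signs.
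\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\R^E$ and $t\ge0$ let $h(t,y)_e=\log\bigl(\varphi(y_e-t)/\varphi(y_e)\bigr)$. This is at most $t$ in absolute value and is $2$-Lipschitz in $y_e$. For an arbitrary kernel $L$ let $b(t,y)_e=L^{h(t,y)}(e,e)\in[0,1]$, and consider the equation
\begin{equation}\label{ode}
y(t)=z+\int_0^t b(s,y(s))\,ds .
\end{equation}
By \eqref{lip}, $\|b(t,y)-b(t,y')\|_\infty\le\|y-y'\|_\infty$. Hence the Picard iterates, started from $y^0\equiv z$, satisfy $\|y^{i+1}(t)-y^i(t)\|_\infty\le t^{i+1}/(i+1)!$. They converge to a solution $y(t;L,z)$, uniformly in $L$ and $z$. Since $|h(t,y)|\le t$, each coordinate of $b$ is jointly continuous in $(L,t,y)$. By dominated convergence each coordinate of each iterate is continuous in $(L,z)$, and therefore so is each coordinate of $y(t;L,z)$.

We claim that $y(t;L,Z)$ is distributed as $Z+t\one_X$, where $X\sim\mu^L$ is independent of $Z$. If $E$ is finite, the density of $Z+t\one_X$ is
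\[
p_t(y)=\E\prod_e\varphi\bigl(y_e-t\one_X(e)\bigr)=\Bigl(\prod_e\varphi(y_e)\Bigr)\,\E\exp\sum_{e\in X}h(t,y)_e .
\]
Differentiating the first expression gives $\partial_tp_t+\operatorname{div}(p_tb)=0$. The field $b$ is smooth and Lipschitz, so by Liouville's formula its flow carries $p_0$ to $p_t$. For infinite $E$, take finite sets $E_i\uparrow E$ and $L_i=\one_{E_i}L\one_{E_i}$. Coordinates outside $E_i$ do not move under the flow of $L_i$, so the claim holds for $L_i$. It passes to the limit by continuity.

Now choose $t$ with $\Prob(Z_e>t/2)=\delta$, put $L=(K-\delta I)/(1-2\delta)$, and define
\[
\Psi_\delta(K,z)=\{e:\ y(t;L,z)_e>t/2\}.
\]
By the claim, $\Psi_\delta(K,Z)$ is distributed as $X$ with each coordinate flipped independently with probability $\delta$. It therefore contains a finite set $F$ with probability
\[
\E\prod_{e\in F}\bigl(\delta+(1-2\delta)\one_X(e)\bigr)=\det K_F .
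\]
Almost surely no coordinate of $y(t;L,Z)$ equals $t/2$, which gives 2. Property 3 is clear from the construction.
\end{proof}

Together with Lemma \ref{bits}, this proves the positive part of Theorem \ref{dpp}. The kernel of a spanning forest is a projection and has no gap, so we will apply the sampler only to sparse sets of edges. The next lemma describes what remains afterwards.

For a closed subspace $H\subset\ell^2(E)$ and $O\subset A\subset E$, let $w_A$ be $2^{-1/2}$ on $A$ and $1$ elsewhere, and put
\begin{equation}\label{update}
H[A,O]=\ell^2(O)\oplus\{w_Au:\ u\in H,\ u|_O=0\}.
\end{equation}

\begin{lemma}\label{test}
Fix $c\in(0,1)$. Let $Q$ be the projection onto $H$, and assume $\one_AQ\one_A\ge c\one_A$. Under this assumption the projection onto $H[A,O]$ is continuous in $(Q,A,O)$. If $X\sim\mu^H$ and $O$ is obtained by keeping each element of $X\cap A$ independently with probability $1/2$, then the conditional law of $X$ given $O$ is $\mu^{H[A,O]}$.
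\end{lemma}

\begin{proof}
The projection onto $\ell^2(O)\oplus\{u\in H:u|_O=0\}$ is
\[
Q'=\one_O+Q-Q\one_O\bigl(\one_OQ\one_O+\one_{E\setminus O}\bigr)^{-1}\one_OQ,
\]
and the inverted operator is at least $cI$. The projection onto $H[A,O]$ is $(Q')^h$ with $h=-(\log2)\one_A$. This proves continuity.

For finite $O$, Schur's determinant formula shows that $\mu^{Q'}$ is $\mu^Q$ conditioned on $O\subset X$. For finite $A$, the likelihood of $O$ given $X$ is $\one_{\{O\subset X\}}2^{-|X\cap A|}$, so the second assertion is Bayes' rule. In general, apply this to finite sets $A_i\uparrow A$ and the observations $O\cap A_i$, and use martingale convergence and continuity.
\end{proof}

\section{The wired forest as a finitary fiid}\label{sec.main}

To learn that an edge is absent from the WUSF we need a divergence-free flow through it that avoids the edges already known to be absent. On a nonamenable graph cycles may not be available, and we close such flows at infinity, through a sparse set of edges reserved for this purpose.

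\begin{definition}\label{drains}
A \emph{system of drains} for $G$ is a sequence of sets $T_j\subset V$, $U_j\subset E$ $(j\ge1)$, given by continuous codings from common labels, together with deterministic constants $C_j$, such that almost surely
\begin{enumerate}
\item every vertex is within distance $C_j$ of $T_j$;
\item every finitely supported function $g$ on $T_j$ equals $\nabla^*\theta$ for some $\theta\in\ell^2(E)$ supported on $U_j$ with $\|\theta\|\le C_j\|g\|$;
\item $U_1\supset U_2\supset\cdots$ and $\bigcap_jU_j=\emptyset$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $G$ be a random rooted graph that satisfies one of the following.
\begin{itemize}
\item[(a)] Almost surely the two forests of $G$ agree, and for every $\epsilon>0$ the union of the USF and an independent Bernoulli$(\epsilon)$ bond percolation is connected.
\item[(b)] For some constants $d$ and $\kappa>0$, the degrees are at most $d$ and the Cheeger constant is at least $\kappa$, and $G$ has a system of drains.
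\end{itemize}
Then the WUSF of $G$ is a continuous fiid.
\end{theorem}

\begin{proof}
In case (a) put $T_j=U_j=\emptyset$ and $C_j=0$. Then 2 and 3 of Definition \ref{drains} hold.

\medskip\noindent\emph{The construction.}
Using labels independent of the drains, give each edge independent variables $\tau_e$ and $\eta_{n,e},Z_{n,e}$ $(n\ge1)$. Here $\Prob(\tau_e>j)=2^{-j}$ for $j\ge0$, the $\eta_{n,e}$ are uniform, and the $Z_{n,e}$ have density $\varphi$. Let $R_j=\{e:\tau_e>j\}$.

The steps $n=1,2,\ldots$ are grouped into phases, and phase $j$ consists of $2m_j$ consecutive steps. The positive integers $m_j$, and $k_j$ below, are deterministic and will be chosen later. After step $n$ we have a set $S_n$ of edges declared present, a disjoint set $D_n$ of edges declared absent, and a closed subspace $H_n$. Initially $S_0=D_0=\emptyset$ and $H_0=\bigstar$.

Let $n$ be a step of phase $j$. We define a \emph{witness} for an edge $e$ according to the parity of $n$.
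\begin{itemize}
\item For odd $n$ it is a finite connected vertex set $W$ with $e\in\partial W$ and $\partial W\cap S_{n-1}=\emptyset$. Its size is the sum of the degrees in $W$.
\item For even $n$ it is a cycle, or a simple path with both ends in $T_j$, that contains $e$ and avoids $D_{n-1}$. Its size is its length.
\end{itemize}
Call $e$ a \emph{local minimum} if $\eta_{n,e}<\eta_{n,f}$ for all other edges $f$ within distance $2k_j$ of $e$. Let $A=A_n$ be the set of local minima outside $S_{n-1}\cup D_{n-1}\cup R_j\cup U_j$ that have a witness of size at most $k_j$.

Put $J=H_{n-1}$ for odd $n$ and $J=H_{n-1}^\perp$ for even $n$, and let $Q$ be the projection onto $J$. We will show that
\begin{equation}\label{gap}
\one_AQ\one_A\ge2\delta_n\one_A,\qquad\text{where }\ 2\delta_n=4^{-n}B_j^{-2},\quad B_j=\sqrt{k_j}+2C_j .
\end{equation}
So we may define
\[
O_n=A\cap\Psi_{\delta_n}\Bigl(\tfrac12\bigl(\one_AQ\one_A+\one_{E\setminus A}\bigr),\,(Z_{n,e})_{e\in E}\Bigr).
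\]
For odd $n$ add $O_n$ to $S_{n-1}$ and set $H_n=J[A,O_n]$. For even $n$ add $O_n$ to $D_{n-1}$ and set $H_n=J[A,O_n]^\perp$. The output is $\bigcup_nS_n$. By Lemma \ref{sampler} it does not depend on the orientation of the edges, and it commutes with isomorphisms.

\medskip\noindent\emph{The gap.}
We prove \eqref{gap} for arbitrary earlier outcomes $O_i\subset A_i$. Let $w_n$ be the product of $w_{A_i}$ over odd $i\le n$ and of $w_{A_i}^{-1}$ over even $i\le n$, so that $2^{-n/2}\le w_n\le2^{n/2}$. Then
\begin{equation}\label{invariant}
\begin{aligned}
u\in\bigstar,\ u|_{S_n}=0\ &\Longrightarrow\ w_n\one_{E\setminus D_n}u\in H_n,\\
v\in\bigstar^\perp,\ v|_{D_n}=0\ &\Longrightarrow\ w_n^{-1}\one_{E\setminus S_n}v\in H_n^\perp .
\end{aligned}
\end{equation}
This follows by induction from two consequences of \eqref{update}. If $u\in J$ vanishes on $O$, then $w_Au\in J[A,O]$. If $v\in J^\perp$, then $w_A^{-1}\one_{E\setminus O}v\in J[A,O]^\perp$.

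Let $a$ be a finitely supported function on $A$, and choose a witness of size at most $k_j$ for each edge of $A$. The witness of $e$, with its boundary in the odd case, lies within distance $k_j$ of $e$. Hence those of different edges are vertex-disjoint.

For odd $n$, let $u_e=\pm\nabla\one_W$ for the witness $W$ of $e$, with the sign chosen so that $u_e(e)=1$. Then $u=\sum_ea(e)u_e$ lies in $\bigstar$, vanishes on $S_{n-1}$, equals $a$ on $A$, and has norm at most $\sqrt{k_j}\|a\|$.

For even $n$, let $\chi_e$ be the unit flow along the witness of $e$ with $\chi_e(e)=1$, and let $\chi=\sum_ea(e)\chi_e$. Its divergence is finitely supported in $T_j$ and has norm at most $\sqrt2\|a\|$. Take $\theta$ with this divergence from Definition \ref{drains}. The set $U_j$ avoids $A$. It also avoids $D_{n-1}$, because the $U_i$ decrease. So $\chi-\theta$ lies in $\bigstar^\perp$, vanishes on $D_{n-1}$, equals $a$ on $A$, and has norm at most $B_j\|a\|$.

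Apply this to $a/w_{n-1}$ in the odd case and to $aw_{n-1}$ in the even case, and use \eqref{invariant}. In both cases we get $u'\in J$ with $u'|_A=a$ and $\|u'\|\le2^nB_j\|a\|$. Thus
\[
\|a\|^2=\langle Qa,u'\rangle\le\langle Qa,a\rangle^{1/2}\,2^nB_j\|a\|,
\]
which is \eqref{gap}.

\medskip\noindent\emph{The law of the outcomes.}
Consider a second experiment, with the same $G$, drains, $\tau$ and $\eta$. Take a sample $X$ of the WUSF, independent of these given $G$, and an independent fair coin for each pair $(n,e)$. Run the same procedure, except that $O_n$ now consists of the edges of $A_n$ that show heads and belong to $X$ (for odd $n$) or to $E\setminus X$ (for even $n$).

Condition on $G$, the drains, $\tau$ and $\eta$. By Lemma \ref{test} and induction, the law of $X$ given $O_1,\ldots,O_n$ is $\mu^{H_n}$. Consequently the law of $O_n$ given the earlier outcomes is determinantal with kernel $\frac12\one_AQ\one_A$. By Lemma \ref{sampler} the same is true in the construction. So $(S_n,D_n)_{n\ge1}$ has the same law in both experiments.

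In the second experiment, throughout phase $j$,
\begin{equation}\label{sandwich}
S_n\subset X\setminus R_j,\qquad D_n\cap(X\cup R_j)=\emptyset .
\end{equation}
We show next that, for suitable $k_j$ and $m_j$, every edge is eventually declared. It then follows that $\bigcup_nS_n=X$ in the second experiment, so the output of the construction is the WUSF.

\medskip\noindent\emph{Every edge is declared.}
Fix $j$. If $e\in X$, let $W$ be the cluster of an endpoint of $e$ in $X\setminus(R_j\cup\{e\})$. It is almost surely finite, since $R_j$ is an independent percolation of positive density. It does not contain the other endpoint, since $X$ is a forest. By \eqref{sandwich}, $W$ is a witness for $e$ at each odd step of phase $j$ until $e$ is declared.

If $e\notin X$, consider the graph $Y=(X\cup R_j)\setminus\{e\}$. In case (a) it is almost surely connected, because $e\notin R_j$ has positive probability and is independent of everything else that defines $Y$. In case (b), each endpoint of $e$ lies in an infinite tree of $X$. There are infinitely many disjoint paths of length at most $C_j$ from this tree to $T_j$ that avoid $e$, and almost surely one of them is contained in $R_j$. So both endpoints are joined to $T_j$ in $Y$. In either case $Y\cup\{e\}$ contains a cycle through $e$, or a simple path through $e$ with both ends in $T_j$. By \eqref{sandwich} this is a witness for $e$ at each even step of phase $j$ until $e$ is declared.

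The witnesses just found depend only on $G,X,R_j,T_j$, and not on the constants $k_i,m_i$. Choose $k_j$ so that, with probability at least $1-2^{-j}$, they have size at most $k_j$ for all edges within distance $j$ of $o$. Then choose $m_j$ so that, with probability at least $1-2^{-j}$, each of these edges is a local minimum and shows heads at some odd step of phase $j$, and also at some even step. On both events, each such edge outside $R_j\cup U_j$ is declared by the end of phase $j$. Every edge is outside $R_j\cup U_j$ for large $j$, so the Borel--Cantelli lemma finishes this part.

\medskip\noindent\emph{Continuity.}
Let $\Omega$ consist of the labelled graphs for which the almost sure hypotheses hold, the drains and the edge variables are continuous functions of the labels, no ties occur among the $\eta_{n,e}$ or at the threshold $t/2$ in any use of $\Psi$, and every edge is declared. It has probability one. Suppose that $(G_i,\xi_i)\to(G,\xi)$ locally in $\Omega$. Identify $E(G_i)$ with $E(G)$ by bijections that extend the isomorphisms between larger and larger balls, with matching orientations.

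The projections onto $\bigstar(G_i)$ converge to the projection onto $\bigstar(G)$. In case (a), this is because each star and each cycle of $G$ is a star or cycle of $G_i$ for large $i$, and together these span a dense subspace. In case (b), the projection is $\nabla\Delta^{-1}\nabla^*$. The function $1/x$ is a uniform limit of polynomials on $[\kappa^2/(2d),2d]$, and for a polynomial $q$ each column of $\nabla q(\Delta)\nabla^*$ depends only on a finite ball.

Suppose that $S_{n-1}$, $D_{n-1}$ and the projection onto $H_{n-1}$ converge along the sequence. Then $A_n$ converges, as it is defined by a rule of bounded range. The constant $\delta_n$ is the same for all $G_i$. So $O_n$ converges by Lemma \ref{sampler}, and the projection onto $H_n$ converges by Lemma \ref{test}. By induction, $S_n$ and $D_n$ converge for every $n$. An edge of $G$ is declared at some finite step, so it receives the same status in $G_i$ for all large $i$.
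\end{proof}

Recurrent graphs satisfy (a), since their USF is connected. This proves Theorem \ref{recurrent}, and more generally the following.

\begin{corollary}
If the WUSF of a random rooted graph is almost surely connected, then it is a finitary fiid.
\end{corollary}

\begin{proof}
The FUSF is acyclic and can be coupled to contain the WUSF \cite{BLPS}. So the two agree, and (a) holds.
\end{proof}

\section{Finitary fiid's for nonamenable graphs}\label{sec.nonamen}

We obtain drains by repeatedly passing to a sparse subgraph that is still nonamenable. A local rule can only check sets of bounded size, and property A makes this enough.

\begin{lemma}\label{sparse}
Given $d,\kappa,M$, there are constants $\kappa'>0$ and $L$, and a continuous coding of bounded range, with the following properties. For every $G\in\calC(d,\kappa,M)$ the output is a subgraph $U\in\calC(d,\kappa',M)$, every vertex of $G$ is within distance $L$ of $U$, and $\Prob(v\in U)\le1/2$ for every vertex $v$.
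\end{lemma}

\begin{proof}
The matrix $P=I-\Delta/(2d)$ is symmetric and stochastic, with norm at most $\rho=1-\kappa^2/(4d^2)$. Let $n$ be large in terms of $d$ and $\kappa$, and let $L=\lfloor\sqrt n\rfloor$. Let $M_0\ge1$ be an integer to be chosen at the end.

Make each vertex a \emph{node} independently with probability $n^{-3}$. Join each pair of distinct nodes $x,y$ by a \emph{link} independently with probability $p(x,y)=n^4P^n(x,y)\le n^4\rho^n\le1$. For each link sample a \emph{route}, namely the $n$-step $P$-walk from $x$ conditioned to end at $y$. Call a node \emph{bad} if it belongs to a link-connected set $W$ of at most $M_0$ nodes such that fewer than $|W|$ links leave $W$. Other nodes are \emph{good}. Call a vertex \emph{weak} if its ball of radius $L$ contains no node or contains a bad node.

Let $U$ be the union of the nodes, the routes, and the induced balls of radius $L+1$ around the weak vertices. This is a coding of bounded range, continuous off a null set. (To sample a route equivariantly, order the finitely many candidates using the vertex labels.) Every vertex is within distance $L$ of $U$, and $U$ inherits $d$ and $M$ from $G$.

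\medskip\noindent\emph{$U$ is sparse.}
The expected number of routes through a vertex $v$ is at most
\[
n^{-6}n^4\sum_{i=0}^n\sum_{x,y}P^i(x,v)P^{n-i}(v,y)=(n+1)n^{-2}.
\]
There are at most $4^m$ rooted plane trees on $m$ vertices, and $\sum_yn^{-3}p(x,y)=n$. Hence the expected number of link-connected sets of $m$ nodes containing $v$ is at most $(4n)^m$.

Fix a set $W$ of $m$ vertices, and condition on its being a link-connected set of nodes. The number $Y$ of nodes outside $W$ that are linked to $W$ is a sum of independent indicators. With $q=n^4P^n\one_W$, for large $n$,
\[
\E Y\ge n^{-3}\sum_{y\notin W}\bigl(q(y)-q(y)^2\bigr)\ge nm\bigl(1-\rho^n-n^4\rho^{2n}\bigr)\ge nm/2 .
\]
So $\Prob(Y<m)\le e^m\E e^{-Y}\le e^{m-nm/4}$. Therefore, whatever $M_0$ is, $v$ is a bad node with probability at most $\sum_{m\ge1}(4ne^{1-n/4})^m\le e^{-n/5}$.

A ball of radius $r$ has between $(1+\kappa/d)^r$ and $(d+1)^r$ vertices. It follows that
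\[
\Prob(v\in U)\le n^{-3}+(n+1)n^{-2}+(d+1)^{L+1}\Bigl(\exp\bigl(-n^{-3}(1+\kappa/d)^L\bigr)+(d+1)^Le^{-n/5}\Bigr).
\]
This tends to $0$. Fix $n\ge L+1$ large enough for all the above estimates and for this bound to be at most $1/2$.

\medskip\noindent\emph{$U$ is nonamenable.}
This part holds for every outcome. Let $W\subset V(U)$ with $|W|\le M_0$, let $b=|\partial_UW|$ be the size of its boundary in $U$, and put $\beta=(d+1)^n$. Let $g$ and $s$ be the numbers of good nodes and of weak vertices in $W$.

Split the nodes of $W$ into link-connected components. A component that contains a good node has at least as many outgoing links as nodes, and these links end outside $W$. Each of their routes uses an edge of $\partial_UW$, and an edge lies on at most $\beta^2$ routes. Hence
\[
g\le\beta^2b .
\]
For any $T\subset V(U)$, a vertex of $W$ within $U$-distance $n$ of $T$ is within distance $n$ of $W\cap T$ or of the inner endpoint of an edge of $\partial_UW$. So there are at most $\beta(|W\cap T|+b)$ such vertices. We use this twice.

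First, all edges of $G$ at a weak vertex belong to $U$. If a weak vertex has a neighbor that is not weak, then it is within $U$-distance $L+1$ of a good node. Applying the Cheeger bound of $G$ to the weak vertices of $W$ gives
\[
\kappa s\le b+d\beta(g+b).
\]
Second, bad nodes are weak, so every vertex of $U$ is within $U$-distance $n$ of a good node or a weak vertex. This gives
\[
|W|\le\beta(g+s+b).
\]
Altogether $|W|\le C|\partial_UW|$, where $C$ depends on $d,\kappa,n$ but not on $M_0$.

Now set $M_0=M(1/(4C))$, and let $W\subset V(U)$ be any finite set. Deleting at most $|W|/(4C)$ of the edges of $U$ inside $W$ splits it into pieces $W_i$ of at most $M_0$ vertices. Thus
\[
|W|/C\le\sum_i|\partial_UW_i|\le|\partial_UW|+|W|/(2C),
\]
and we may take $\kappa'=1/(2C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wired}]
(1) An amenable quasi-transitive graph is an invariantly amenable unimodular graph, so this case is covered by \cite{T}. In the remaining cases $G\in\calC(d,\kappa,M)$ almost surely. Iterate Lemma \ref{sparse} with fresh labels to get $G\supset G_1\supset G_2\supset\cdots$. Here $G_j\in\calC(d,\kappa_j,M)$ for deterministic $\kappa_j>0$, every vertex is within a deterministic distance of $G_j$, and $\Prob(v\in G_j\mid G)\le2^{-j}$.

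Put $T_j=V(G_j)$ and $U_j=E(G_j)$. For $g\in\ell^2(T_j)$ the flow $\theta=\nabla\Delta^{-1}g$, computed in $G_j$, has divergence $g$ and satisfies $\|\theta\|^2\le2d\kappa_j^{-2}\|g\|^2$. So we have a system of drains, and Theorem \ref{main}(b) applies.

(2) Let $\Sigma$ be a finite generating set of the given subgroup. The graph $G'$ on $\Gamma$ with edges $\{x,xs\}$, $s\in\Sigma$, is a disjoint union of copies of its Cayley graph, so it lies in some $\calC(d,\kappa,M)$. Construct drains $(T_j,U_j')$ in $G'$ as in (1).

For each $s\in\Sigma$ fix a path in $G$ from the identity to $s$, and let $\pi(x,s)$ be its translate by $x$. Let $U_j$ be the union of the paths $\pi(x,s)$ with $\{x,xs\}\in U_j'$. These paths have bounded length, and each edge of $G$ lies on boundedly many of them. Sending a flow of $G'$ along them preserves its divergence and increases its norm by at most a constant factor. So $(T_j,U_j)$ is a system of drains for $G$, given by codings that commute with $\Gamma$. Apply Theorem \ref{main}(b) and Lemma \ref{bits}. The last sentence follows because $F_2$ has property A.
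\end{proof}

\begin{corollary}\label{tiling}
The FUSF of a regular tiling of the hyperbolic plane is a finitary fiid.
\end{corollary}

\begin{proof}
The dual graph is transitive, nonamenable and planar, so its WUSF is a continuous fiid. Faces can be labelled from vertices in the same way as edges. The edges whose duals are not in this forest form the FUSF \cite[Theorem 12.2]{BLPS}.
\end{proof}

\begin{remark}
For random graphs, some uniformity in the nonamenability is needed. Let $G$ be a supercritical Bernoulli percolation cluster on the $3$-regular tree with $p<1$, conditioned to be infinite. With positive probability an edge $e$ at the root has two transient sides and is absent from the WUSF. But given any ball around $e$, with positive probability one side of $e$ is finite, and then $e$ is present. So this WUSF is not a finitary fiid.
\end{remark}

\section{Forests that are not finitary fiid's}\label{sec.neg}

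A rule of bounded range that never creates a cycle for random labels cannot create one for periodic labels either. This restricts the group.

\begin{theorem}\label{free}
Let $G$ be a Cayley graph of a residually finite group $\Gamma$. If a finitary fiid $F\subset E(G)$ is almost surely acyclic and has expected degree greater than $2$, then $\Gamma$ contains $F_2$.
\end{theorem}

\begin{proof}
We may take the labels uniform on $(0,1)$, since any standard probability space is an image of this one. Let $B_r(e)$ be the set of vertices within distance $r$ of the edge $e$. Consider the set of labellings of $B_r(e)$ given which $e\in F$ has conditional probability one. Let $C_r(e)$ be the set of its Lebesgue density points, with respect to cubes. For \emph{every} $\xi\in(0,1)^\Gamma$ define
\[
F_r(\xi)=\{e:\ \xi|_{B_r(e)}\in C_r(e)\}.
\]
This map commutes with $\Gamma$. For iid labels $F_r\subset F$ almost surely, and $\Prob(e\in F_r)\to\Prob(e\in F)$ because $F$ is finitary. Fix $r$ such that $F_r$ has expected degree greater than $2$.

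The graph $F_r(\xi)$ is acyclic for every $\xi$. Suppose that it contains a cycle. Perturb the finitely many labels within distance $r$ of the cycle, independently and uniformly in $(-\epsilon,\epsilon)$. By the choice of density points, each edge of the cycle stays in $F_r$ with probability tending to $1$ as $\epsilon\to0$. The perturbed labels have an absolutely continuous law. So for iid labels $F$ contains the cycle with positive probability, a contradiction.

Choose a normal subgroup $N$ of finite index that contains no nontrivial element of length at most $2r+1$. Give each coset of $N$ a single label, independently for different cosets. The labels in each $B_r(e)$ are then iid, so each vertex has expected degree greater than $2$ in $F_r$. Hence there is an $N$-invariant labelling $\xi$ for which the finite graph $N\backslash F_r(\xi)$ has more edges than vertices. The same holds for one of its components, whose fundamental group is thus free of rank at least $2$.

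The group $N$ acts freely and without inversions on the forest $F_r(\xi)$. So a tree above this component is its universal cover, and the stabilizer of the tree in $N$ is isomorphic to the fundamental group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
(1) L\"uck and Osin \cite[Theorem 1.2]{LO} constructed a finitely generated, residually finite torsion group $\Gamma$ with first $\ell^2$-Betti number $\beta_1^{(2)}(\Gamma)>0$. The FUSF of any Cayley graph $G$ of $\Gamma$ has expected degree $2+2\beta_1^{(2)}(\Gamma)$ \cite[Section 10.8]{LP}. By Theorem \ref{free} it is not a finitary fiid.

Let $\hat G$ be the Cayley graph of $\Gamma*\Z$ obtained by adding a generator of $\Z$. This group contains $F_2$, so Theorem \ref{wired}(2) applies to the WUSF of $\hat G$. The subgraph $G\subset\hat G$ is attached to the rest by cut edges, so the FUSF of $\hat G$ restricts to the FUSF of $G$. Let $y$ run over representatives of the cosets $\Gamma y$, and give $x\in\Gamma$ the label $(\xi_{xy})_y$. These labels are iid. A finitary coding of the FUSF of $\hat G$ would thus yield one for $G$, which is impossible.

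\medskip
(2) Take $6$-regular Ramanujan graphs $H_n$ with girth at least $10$ and tending to infinity \cite{LPS}. For a spanning subgraph $Y\subset H_n$ of average degree at most $5/2$, contract each component of $Y$ to a point, keeping all edges outside $Y$. Let $G(n,Y)$ be the regular cover of $H_n$ pulled back from the universal cover of this quotient. It consists of copies of the components of $Y$, joined in a tree-like way by the lifts of the other edges. Rooted above a uniform vertex of $H_n$, it is unimodular.

Its Cheeger constant is at least $1/2$. Indeed, a set of $m\le|V(H_n)|/2$ vertices has at least $(3-\sqrt5)m$ boundary edges in $H_n$, so it spans at most $2.62m$ edges. A larger set spans at most $2.5m$ edges of $Y$. A set of $m<10$ vertices spans at most $m-1$ edges. In all cases the number of edges of $Y$ that are spanned is at most $2.75m-1$. Split a finite set $W\subset V(G(n,Y))$ into its nonempty intersections with the copies. There are fewer edges between the pieces than there are pieces. So $W$ spans at most $2.75|W|$ edges, and $|\partial W|\ge|W|/2$.

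Let $G$ be a mixture that gives positive probability to the $6$-regular tree and to each $G(n,Y)$, and suppose that its WUSF is a finitary fiid. Consider the labellings of the $r$-ball around an edge of the tree that force this edge to be absent, almost surely, in every graph of the mixture where this ball occurs. Passing to density points as above, we get a set of edges $D_r(\xi)$ for every labelling $\xi$ of every $6$-regular graph of girth greater than $2r+2$. The trees of the WUSF are infinite. So the perturbation argument shows that in such a graph $G(n,Y)$, the set $D_r(\xi)$ never contains the whole boundary of a finite nonempty vertex set.

The WUSF of the tree has expected degree $2$. Hence for large $r$ the complement of $D_r$ has expected degree less than $5/2$. Choose $H_n$ of girth greater than $2r+2$, and a labelling $\xi$ of it such that $Y=E(H_n)\setminus D_r(\xi)$ has average degree at most $5/2$. Lift $\xi$ to $G(n,Y)$. Every copy of a component of $Y$ then has its whole boundary in $D_r$, a contradiction.
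\end{proof}

\begin{proof}[Proof of the last sentence of Theorem \ref{dpp}]
Let $C\subset\R/\Z$ be a closed set of positive measure with no rational points. Let $X\subset\Z$ be determinantal with kernel $K(a,b)=\int_Ce^{2\pi i(a-b)x}\,dx$; these are among the processes studied in \cite{LS}. Suppose that $X$ is a finitary fiid. Then for some $r$, the labels in $[-r,r]$ force $0\in X$ with some probability $p>0$. With $k=2r+1$, independence gives
\[
\Prob(k,2k,\ldots,nk\in X)\ge p^n\qquad\text{for all }n.
\]
The left side is the $n$th Toeplitz determinant of $f(x)=\frac1k\sum_{l=0}^{k-1}\one_C((x+l)/k)$. This function vanishes near $0$. By Szeg\H o's theorem the $n$th root of the determinant tends to $\exp\int\log f=0$, a contradiction.
\end{proof}

\end{document}
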